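\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}\newcommand{\fa}{\mathfrak a}
\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\val}{val}

\begin{document}
\title{Rigid $\theta$-connections in every orbit of every $\theta$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yun attached a flat $G$-connection $\nabla^X$ on $\bP^1-\{0,\infty\}$ to each $\theta$-group $(G_0,\fg_1)$ and each $X\in\fg_1$. Chen proved that it is cohomologically rigid if $X$ is stable and the Kac coordinate $s_0$ equals $1$. We remove both hypotheses: for every $\theta$, every $G_0$-orbit in $\fg_1$ contains a vector for which the adjoint cohomology group $H^1$ vanishes. If $s_0>0$, all vectors have this property. A very general vector of a closed orbit has it exactly when a certain flag variety of $G_0$ is spherical under the stabilizer.
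\end{abstract}
\maketitle

\section{Introduction}

\subsection{The goal}
Let $G$ be a simple complex group of adjoint type with Lie algebra $\fg$. Let $\theta$ be an automorphism of $\fg$ of order $m$, with grading $\fg=\bigoplus_{n\in\bZ/m}\fg_n$, and let $e$ be the order of its outer part $\sigma$. Extending a construction of Frenkel and Gross \cite{FG}, Yun defined for each $X\in\fg_1$ a $\sigma$-twisted flat $G$-connection $\nabla^X$ on $\mathbb G_m$, the \emph{$\theta$-connection}. Put
\[h^i(X)=\dim H^i(\bP^1,j_{!*}\bar\nabla^{X,\mathrm{Ad}}),\]
where $\bar\nabla^{X,\mathrm{Ad}}$ is the adjoint connection, descended along $t\mapsto t^e$.

We call $\nabla^X$ \emph{infinitesimally rigid} if $h^1(X)=0$; this is the usual meaning of cohomological rigidity. Following \cite{C}, we reserve the term \emph{cohomologically rigid} for the vanishing of all $h^i(X)$. The latter also excludes infinitesimal automorphisms, so it fails for some orbits, such as $\{0\}$.

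The main theorem of \cite{C} says that $\nabla^X$ is cohomologically rigid if $X$ is stable and $s_0=1$. We prove the following.
\begin{enumerate}
\item For every $\theta$, inner or outer, every $G_0$-orbit in $\fg_1$ contains a vector $X$ such that $\nabla^X$ is infinitesimally rigid.
\item If $s_0>0$, every $\nabla^X$ is infinitesimally rigid, and it is cohomologically rigid if and only if $X$ is stable.
\item For stable $X$ and any $s_0$, cohomological rigidity is equivalent to a bound on the order of nilpotency of the residue. Every stable orbit contains a vector satisfying the bound.
\item For a very general vector $X$ of a closed orbit $G_0S$, we have $h^1(X)=0$ if and only if a flag variety $G_0/P$ is spherical under the stabilizer of $S$.
\end{enumerate}
In (1), the grading need not be stable or regular, and $X$ need not be semisimple. By (4), one cannot replace ``a vector'' in (1) by ``a general vector''. Statement (4) also produces cohomologically rigid connections from non-stable vectors. For $s_0=0$ we do not list all the rigid vectors of a non-stable orbit.

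\subsection{}
Here is the idea of the proof. The Lie algebra $\fg_0$ has a natural nilpotent subalgebra $\fn$, which is zero exactly when $s_0>0$. If the deformations of the connection along $\fn$ are infinitesimally trivial, then $h^1=0$. This gives the vanishing in (2) at once.

For (1), we move $X$ in its orbit until $\nabla^X$ is an iterated extension of a stable $\theta$-connection for a Levi subgroup and its residue is \emph{small} in the sense of \S\ref{s:small}. Small elements have large centralizers. An Euler characteristic computation in corank one then shows that the formal monodromy at $\infty$ is a finite map on the variety of extensions with small residue. So these extensions fall into finitely many isomorphism classes, and the deformation along $\fn$ is generically trivial.

\subsection{Relation with earlier work}
We use the description of cohomology by formal solutions from \cite{FG}. The use of the Kac grading, and the observation that $s_0$ controls its degree zero part, come from \cite{C}.

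Chen and Yi \cite{CY} prove Yun's Langlands conjecture for inner stable gradings with $s_0>0$ on both sides. They show that the residue can be the wrong one when $s_0=0$, and propose a modified conjecture for that case. They also point out that \cite[Theorem 5.1]{C} needs $X$ stable, and we use it only in that case. For inner types, Jakob--Yun \cite{JY} and Kamgarpour--Whitbread \cite{KW} determine the rigid isoclinic connections of elliptic slope, and Hohl--Jakob \cite{HJ} prove physical rigidity of generalized Kloosterman connections. These results concern a regular semisimple leading term at $\infty$.

The orbits of small elements occur in Arakawa's work \cite{A}, and Shan--Yan--Zhao \cite{SYZ} relate them to minimal reduction types. The sphericity in (4) parallels the condition in the euphotic automorphic data of Jakob--Yun \cite{JY2}.

\subsection{}
In \S\ref{s:grad} we recall gradings, and in \S\ref{s:coh} we study formal solutions. Small elements are treated in \S\ref{s:small}. The main results are stated in \S\ref{s:main} and proved in \S\ref{s:proofs}. Examples are given in \S\ref{s:ex}.

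\section{Gradings on loop algebras}\label{s:grad}

\subsection{Notation}
Fix a pinning of $G$ with maximal torus $T$, roots $R$, Weyl group $W$ and rank $\ell$. Put $\zeta=e^{2\pi i/m}$ and $d=m/e$. By \cite[\S8]{Kac} we may assume that $\theta=\lambda(\zeta)\sigma$, where $\sigma$ is pinned, $\lambda$ is a cocharacter of $T_0=(T^\sigma)^\circ$, and $\lambda/m$ lies in the closed fundamental alcove. The Kac coordinates are $s_i=m\beta_i(\lambda/m)$, where the $\beta_i$ are the affine simple roots. Let $G_0=(G^\theta)^\circ$.

Let $\fg_{[j]}$ be the eigenspace of $\sigma$ for $e^{2\pi ij/e}$. Its set of $T_0$-weights is stable under $-1$. We write $V(k)$ for the $\lambda$-weight $k$ part of a space $V$, and $X_k$ for the corresponding component of $X$. The alcove condition gives:
\begin{equation}\label{alc}
\text{for all $j\ge1$, the weights of $\lambda$ on $\fg_{[\pm j]}$ lie in $[-jd,jd]$.}
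\end{equation}
Conversely, if \eqref{alc} holds for $j=1$, then $\lambda/m$ is $W^\sigma$-conjugate into the closed alcove. We shall freely conjugate $(\theta,\lambda)$ by $N_{G^\sigma}(T)$.

\subsection{The Kac grading}
Let $\cL=\bigoplus_j t^j\fg_{[j]}$ and $\Omega=\cL\cap\fg[t]$. The Kac grading of $\cL$ is
\[\cL_n=\bigoplus_j t^j\fg_{[j]}(n-jd).\]
Setting $t=1$ identifies $\cL_n$ with $\fg_n$, and $t\partial_t$ with $\delta=(n-\ad\lambda)/d$. By \eqref{alc},
\begin{equation}\label{sign}
\cL_n\subset\fg[t]\ \ (n>0),\qquad \cL_n\subset\fg[t^{-1}]\ \ (n<0).
\end{equation}
In degree zero we have
\[\fg_0=\cL_0=\fn^-\oplus\fg^\sigma(0)\oplus\fn,\qquad \fn=\bigoplus_{j\ge1}t^j\fg_{[j]}(-jd).\]
Let $P\subset G_0$ be the parabolic subgroup with Lie algebra $\fp=\fg^\sigma(0)\oplus\fn$. If $s_0>0$ then $\fn=0$. If $s_0=0$, then $P$ is the maximal parabolic attached to $\beta_0$, and $\fn$ is generated by $t\fg_{[1]}(-d)$.

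For $X\in\fg_1$, the corresponding element of $\cL_1$ is $p(X)=X_1+tX_{1-d}+\cdots$. We call $X_1\in\fg^\sigma(1)$ the \emph{residue} of $X$. Elements of $P$ change it by $G^\sigma$-conjugation.

\subsection{Levi subalgebras}\label{levi}
By a Levi subalgebra we mean the centralizer $\fg'$ of a subtorus of $T_0$. It is $W^\sigma$-conjugate to a standard one, on which $\sigma$ is pinned. So $[\fg',\fg']$ is a sum of ideals of three kinds:
\begin{itemize}
\item a simple ideal on which $\sigma$ has order $e$;
\item a simple ideal on which $\sigma$ is trivial;
\item a sum of $e$ simple ideals permuted cyclically.
\end{itemize}
The graded loop algebra of each is that of a simple Lie algebra as above, with $(e,m)$ replaced by $(e,m)$, $(1,m)$, $(1,d)$ respectively. Condition \eqref{alc} is inherited.

\subsection{Semisimple vectors}\label{ss}
We use Vinberg's theory \cite{V,RLYG}. Each $X\in\fg_1$ has a Jordan decomposition $X=S+N$ in $\fg_1$, and the closed orbits are the semisimple ones. Put $\fl=\fg^S$ and $L_0=(G_0^S)^\circ$. By the graded Jacobson--Morozov theorem, $N$ has positive weight for some cocharacter of $L_0$. The vector $X$ is stable if and only if $\fl_0=0$, and then it is regular semisimple. Since $\ad S$ maps $\fg_n/\fl_n$ isomorphically to $\fg_{n+1}/\fl_{n+1}$,
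\begin{equation}\label{dim}
\dim\fg_0-\dim\fl_0=(\dim\fg-\dim\fl)/m.
\end{equation}

The pinning defines a compact form. It gives an anti-involution $x\mapsto x^*$ with $\lambda^*=\lambda$ and $\fg_n^*=\fg_{-n}$, a Hermitian inner product $\langle\,,\rangle$, and a maximal compact subgroup $K_0\subset G_0$. Call $S$ \emph{normal} if $[S,S^*]=0$. Every closed orbit contains a normal vector \cite{KN}.

\section{Cohomology of $\theta$-connections}\label{s:coh}

\subsection{}
Let $a\in\Omega$ have nilpotent constant term, and consider $\nabla=t\partial_t+\ad a$, which we also write as $t\partial_t+a$. This is the descended adjoint connection of the $\sigma$-twisted connection $\mathrm d+a\,\mathrm dt/t$. The $\theta$-connection $\nabla^X$ is the case $a=p(X)$. Let $i_0$ and $i_\infty$ be the dimensions of the kernels of $\nabla$ on $\fg((t))^\sigma$ and $\Omega_\infty=\fg((t^{-1}))^\sigma$. We recall the following from \cite[\S\S7--9]{FG} and \cite[\S\S4, 6]{C}.
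\begin{itemize}
\item $H^0$ is the kernel of $\nabla$ on $\cL$, and $H^2$ is its dual.
\item $H^1$ is the kernel on $\fg[[t,t^{-1}]]^\sigma$, modulo the sum of the kernels on $\fg((t))^\sigma$ and $\Omega_\infty$.
\item Solutions in $\fg((t))^\sigma$ have no pole, and $i_0=\dim\fg^{\sigma,a(0)}$.
\item For semisimple $S$, the irregularity of $\nabla^S$ at $\infty$ is $(\dim\fg-\dim\fl)/m$.
\end{itemize}
Deligne's formula for the Euler characteristic gives
\begin{equation}\label{euler}
h^1=\Irr-i_0-i_\infty+2h^0.
\end{equation}
All of this applies equally to a Levi subalgebra containing the coefficients of $a$.

\begin{lemma}\label{crit}
Let $\nabla=t\partial_t+p(X)+a$ with $X\in\fg_1$ and $a\in\fn$. If $\fn\subset\nabla\cL$, then $h^1(\nabla)=0$.
\end{lemma}
\begin{proof}
Let $y=\sum_{n\in\bZ}y_n$ be a solution, with $y_n\in\cL_n$. Pair series with $\cL$ by the constant term of the Killing form. Then $\nabla$ is skew-adjoint, so $y$ is orthogonal to $\fn$. Hence $y_0\in\fp$.

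Put $y^+=\sum_{n\ge0}y_n$. Then $\nabla y^+=t\partial_ty_0+[a,y_0]$ lies in $\fn$, so it equals $\nabla f$ for some $f\in\cL$. Thus $y$ is the sum of the solutions $y^+-f\in\fg((t))^\sigma$ and $y-y^++f\in\Omega_\infty$.
\end{proof}

\subsection{Solutions at $0$}
For $X\in\fg_1$, let $\fz=\bigoplus_n\fz(n)$ be the centralizer in $\fg^\sigma$ of all the $X_k$. Thus $\fz(n)=\{b\in\fg^\sigma(n):[X,b]=0\}$. Put
\[I(X)=[p(X),\fg^{\sigma,X_1}(-1)].\]

\begin{lemma}\label{zero}
We have $I(X)\subset\fn$ and
\[\dim\fg^{\sigma,X_1}=\dim\fg^\sigma(0)+2\dim I(X)+2\sum_{n<0}\dim\fz(n).\]
\end{lemma}
\begin{proof}
The cokernel of $\ad X_1:\fg^\sigma(n)\to\fg^\sigma(n+1)$ is dual to $\fg^{\sigma,X_1}(-n-1)$. Summing the indices of these maps over $n\ge0$ gives
\[\dim\fg^{\sigma,X_1}=\dim\fg^\sigma(0)+2\sum_{n<0}\dim\fg^{\sigma,X_1}(n).\]
For $b\in\fg^{\sigma,X_1}(n)$ we have $[p(X),b]\in\cL_{n+1}\cap t\fg[t]$. This space is $\fn$ for $n=-1$, and it is zero for $n<-1$ by \eqref{sign}.
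\end{proof}

For stable $X$ we have $\fz=0$. So \cite[Theorem 5.1]{C} and \eqref{dim} give
\begin{equation}\label{stable}
h^0(X)=0,\qquad h^1(X)=\#R/m-\dim\fg^{\sigma,X_1}=2\dim\fn/I(X).
\end{equation}

\subsection{Solutions at $\infty$}
\begin{lemma}\label{inf}
Let $X=S$ be normal, and let $\lambda_\fl\in\fl_0$ be the orthogonal projection of $\lambda$. Then $\fz$ is $*$-stable, $H^0(\nabla^S)=\fz$, and
\[i_\infty=\dim\fl_0^{\lambda_\fl}+\sum_{n\ne0}\dim\fz(n).\]
Consequently
\begin{equation}\label{formula}
h^1(S)=2\dim\fn/I(S)-\dim\fl_0-\dim\fl_0^{\lambda_\fl}+2\dim\fz(0).
\end{equation}
\end{lemma}
\begin{proof}
By normality, $\fl$ is $*$-stable and $\fl^\perp=[S,\fg]$. Hence $\fz(n)^*=\fz(-n)$. The operator $\delta$ is self-adjoint. It is semidefinite on $\cL_n$ for $n\neq0$ by \eqref{sign}, and also on $\fp$ and $\fp^*$.

Let $y=\sum_{k\le n}y_k$ be a solution at $\infty$. The equations $\delta y_k+[S,y_{k-1}]=0$ give $y_n\in\fl$ and $\delta y_n\in\fl^\perp$. In particular $\langle\delta y_n,y_n\rangle=0$. If $n\ne0$, it follows that $\delta y_n=0$. So $y_n\in\fz(n)$ is itself a global solution. If $n=0$ and $y$ is global, then $y_0\in\fp$, and the same conclusion holds. This proves $H^0=\fz$.

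For $y_0\in\fl_0$, the condition $\delta y_0\in\fl^\perp$ means $[\lambda_\fl,y_0]=0$. Every such $y_0$ extends to a solution at $\infty$. Indeed, if $k<0$ and $\delta y_{k+1}\in\fl^\perp$, we can solve for $y_k$ up to $\fl_k$. The compression of $\delta$ to $\fl_k$ is self-adjoint with kernel $\fz(k)$, and $\delta y_k\perp\fz(k)$. So we can correct $y_k$ to get $\delta y_k\in\fl^\perp$.

This gives $i_\infty$. Now \eqref{formula} follows from \eqref{euler}, \eqref{dim} and Lemma \ref{zero}.
\end{proof}

\section{Small nilpotent elements}\label{s:small}

\subsection{}
\begin{definition}
An element $N\in\fg^\sigma$ is \emph{small} if $(\ad N)^{2jd}\fg_{[j]}=0$ for all $j\ge1$.
\end{definition}
For $\sigma=1$ this says that $(\ad N)^{2m}=0$. Smallness is a closed $G^\sigma$-invariant condition. It passes to Levi subalgebras and is compatible with the reductions of \S\ref{levi}.

\begin{lemma}\label{par}
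Let $\xi$ be a rational cocharacter of $T_0$ with non-negative weights on $\fn$. Let $N\in\fg^\sigma(1)$ have only non-negative $\xi$-weights. Then $N$ is small if either
\begin{enumerate}
\item[(a)] all weights of $\xi$ on $\fn$ are positive, or
\item[(b)] the $\xi$-invariant component of $N$ is small in $\fg^\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{alc}, we need only consider $(\ad N)^{2jd}:\fg_{[j]}(-jd)\to\fg_{[j]}(jd)$. The source has $\xi$-weights $\ge0$, and the target has the opposite weights. So the map reduces to its component between the weight zero parts, which vanishes in both cases.
\end{proof}

\subsection{Centralizers}
\begin{prop}\label{cent}
Let $\fg'$ be a Levi subalgebra with roots $R'$ and center $\mathfrak c$. If $N\in\fg'^\sigma$ is small, then
\[\dim\fg'^{\sigma,N}\ge\#R'/m+\dim\mathfrak c^\sigma.\]
For $\fg'=\fg$ it suffices to assume $(\ad N)^{2d}\fg_{[1]}=0$.
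\end{prop}
\begin{proof}
By \S\ref{levi} we may take $\fg'=\fg$.

\emph{The case $\sigma=1$.} Let $F_i$ be basic invariant polynomials, of degrees $n_i$. For $\gamma\in\fg[[t]]$, the least valuation of an eigenvalue of $\ad\gamma$ is $\min_i\val F_i(\gamma)/n_i$. Let $r$ be the minimum of this number on $N+t\fg[[t]]$. It is attained at a general $\gamma$, which is regular semisimple, and we fix such a $\gamma$. Let $h$ be the neutral element of an $\mathfrak{sl}_2$-triple for $N$. Its weights on $\fg$ are at least $1-2m$, so conjugation by $t^{h/(2m+1)}$ shows that
\[r\ge 2/(2m+1)>1/(m+1).\]

We claim that $r=k/n$, written in lowest terms, has $k=1$. Note that $r\le1$, as one sees from $N+tH$ with $H$ regular semisimple in a Borel subalgebra containing $N$. Differentiating $F_i$ along $t\fg[[t]]$ shows that its gradient satisfies
\[F_i'(\gamma)\in t^{\lceil rn_i\rceil-1}\fg[[t]].\]
Over the Puiseux field, $\gamma$ is conjugate to an element $t^r(H+o(1))$ of the Cartan subalgebra, with $0\ne H\in\ft$. Therefore
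\begin{equation}\label{grad}
F_i'(H)\neq0\ \Longrightarrow\ r(n_i-1)\ge\lceil rn_i\rceil-1.
\end{equation}
By Galois conjugation, there is $w\in W$ with $wH=e^{2\pi ir}H$. The vectors $F_i'(H)$ span the fixed space $\ft^{W_H}$ of the stabilizer of $H$ \cite{Ri}. They are eigenvectors of $w$, with eigenvalues $e^{2\pi ir(n_i-1)}$. This space is defined over $\mathbb Q$ and contains $H$, so $e^{-2\pi i/n}$ is also an eigenvalue on it. Hence for some $i$ we have $F_i'(H)\ne0$ and $r(n_i-1)=c-1/n$ with $c\in\bZ$. If $k>1$, then $\lceil rn_i\rceil=c+1$, which contradicts \eqref{grad}. The claim follows, and so $r\ge1/m$.

For general $\gamma\in N+t\fg[[t]]$, the affine Springer fiber of $\gamma$ has the same dimension $(\dim\fg^N-\ell)/2$ as the Springer fiber of $N$ \cite[\S8]{KL}. By \cite{B}, this dimension is $(\sum_{\alpha\in R}\val\alpha(\gamma)-c')/2$ with $0\le c'\le\ell$. Hence $\dim\fg^N\ge r\#R\ge\#R/m$.

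\emph{Classical outer types.} Here $\fg^\sigma$ is $\mathfrak{so}_n$ or $\mathfrak{sp}_n$. Let $\mu$ be the partition of $N$ and $\nu$ its transpose. Let $o=\sum(-1)^{j-1}\nu_j$ be the number of odd parts of $\mu$. Then $D:=2\dim\fg^{\sigma,N}$ equals $\sum\nu_j^2-o$ for $\mathfrak{so}_n$ and $\sum\nu_j^2+o$ for $\mathfrak{sp}_n$.

Let $\nu_1\ge\dots\ge\nu_k$ have sum $s$. Lowering the last maximal entry by one, or raising the first minimal entry by one, keeps the sequence monotone. So Chebyshev's sum inequality gives
\begin{gather*}
\sum\nu_j^2-\nu_1\ge\frac{s(s-1)}k,\qquad \sum\nu_j^2+\nu_k\ge\frac{s(s+1)}k,\\
\sum\nu_j^2-\nu_1+\nu_k\ge\frac{s^2-1}k\quad\text{if }\nu_1>\nu_k.
\end{gather*}
\begin{itemize}
\item Let $\fg=\mathfrak{sl}_n$ with $n$ odd. Then $\fg_{[1]}=\mathrm{Sym}^2_0$, so $\mu_1\le d$. Since $o\le\nu_1$, we get $D\ge n(n-1)/d$.
\item Let $\fg=\mathfrak{sl}_n$ with $n$ even. Then $\fg_{[1]}=\Lambda^2_0$, so either $\mu_1\le d$, or $\mu_1=d+1>\mu_2$. In the first case $D\ge n^2/d$. In the second, $d$ is odd and $o\ge\nu_d-1$, so $D\ge\sum_{j\le d}\nu_j^2+\nu_d\ge n(n-1)/d$.
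\item Let $\fg=\mathfrak{so}_{n+1}$ with $n$ odd. Then $\fg_{[1]}=\bC^n$, so $\mu_1\le m$. Since $m$ is even, $1\le o\le\nu_1-\nu_m$, and $D\ge(n^2-1)/m$.
\end{itemize}
In each case $D\ge2\#R/m$.

\emph{Exceptional outer types.} For $^2E_6$ and $^3D_4$, the algebra $\fg^\sigma$ is $F_4$ or $G_2$, and the hypothesis says that the highest short root has value $<2d$ on $h$. The tables of \cite[\S8.4]{CM} give the least possible value of $\dim\fg^{\sigma,N}$:
\[
\begin{array}{c|ccccccc}
d&1&2&3&4&5&6,7,8&\ge9\\\hline
F_4&36&18&12&10&8&6&4\\
G_2&8&4&4&2&2&2&2
\end{array}
\]
These numbers are at least $72/2d$ and $24/3d$ respectively.
\end{proof}

\subsection{Stable gradings}
\begin{prop}\label{exist}
If $\theta$ is stable, every $G_0$-orbit in $\fg_1$ contains a vector with small residue.
\end{prop}
\begin{proof}
If $s_0>0$, all residues are small by Lemma \ref{par}(a). In general, the vectors with small residue form a closed $P$-stable set. Its $G_0$-saturation is therefore closed, and we must show that it is dense.

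A stable $\theta$ is conjugate to $\check\rho(\zeta)\sigma$ \cite[Corollary 14]{RLYG}. Moreover, its point in the alcove is unique. Indeed, $\theta$ normalizes a maximal torus and fixes no nonzero vector of its Lie algebra. So all lifts of $\theta$ to $G^{\rm sc}\rtimes\sigma$ are conjugate, and distinct points of the closed alcove give distinct classes there.

Suppose we are given the following data.
\begin{itemize}
\item An even nilpotent element $N'\in\fg^\sigma$, with neutral element $2\rho'\in\ft^\sigma$, such that $\rho'(\zeta)\sigma$ is conjugate to $\theta$.
\item The $\sigma$-average $v$ of a coweight of $G$, such that $\lambda'=\rho'-mv$ satisfies
\end{itemize}
\begin{equation}\label{cert}
\beta(\lambda')\le d\ \text{ for all weights $\beta$ of $\fg_{[1]}$, with equality only if $\beta(v)>0$.}
\end{equation}
The element $\exp(2\pi iv)\sigma$ is $T$-conjugate to $\sigma$. So $\rho'(\zeta)\sigma$ is $T$-conjugate to $\lambda'(\zeta)\sigma$. By uniqueness of the point in the alcove, we may assume that $\lambda=\lambda'$. The corresponding $T$-conjugate $N''$ of $N'$ then lies in $\fg_1$.

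Let $U\subset\fg_1$ be the sum of the $\rho'$-weight spaces of weight $\le1$. It contains $N''$, and $\fg_1=[\fg_0,N'']+U$ by $\mathfrak{sl}_2$-theory. So $G_0U$ is dense. For $X\in U$, the residue has $\lambda$-weight $1$ and $\rho'$-weights $\le1$, hence $v$-weights $\le0$. By \eqref{cert}, $v$ has negative weights on $t\fg_{[1]}(-d)$, hence on $\fn$. Lemma \ref{par}(a), with $\xi=-v$, shows that $X_1$ is small.

It remains to give the data, using the list of stable gradings in \cite[\S7]{RLYG}. We take $\rho'=\check\rho$, with one exception noted below.

\emph{Classical types.} In inner type $A$ we have $s_0=1$. In the other types $m$ is even, and $d$ is odd in type $^2A$. Use standard coordinates $\epsilon_i$ for $\fg^\sigma$, so that the coordinates $\rho_i$ of $\check\rho$ are distinct and non-negative. Choose $v_i\in\Lambda$ so that $\lambda'_i=\rho_i-mv_i$ lies in $(-c,c]$, where:
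\[
\begin{array}{c|c|c|l}
&\Lambda&c&\text{nonzero weights of $\fg_{[1]}$ are among}\\\hline
B_n,\ D_n&\bZ&d/2&\pm\epsilon_i\pm\epsilon_j,\ \pm\epsilon_i\\
C_n&\frac12+\bZ&d/2&\pm\epsilon_i\pm\epsilon_j,\ \pm2\epsilon_i\\
{}^2A_{2n-1}&\frac12\bZ&d/2&\pm\epsilon_i\pm\epsilon_j\\
{}^2A_{2n}&\frac12\bZ&d/2&\pm\epsilon_i\pm\epsilon_j,\ \pm\epsilon_i,\ \pm2\epsilon_i\\
{}^2D_{n+1}&\frac12+\bZ&d&\pm\epsilon_i
\end{array}
\]
Then all $v_i\ge0$ and $\beta(\lambda')\le d$. In types $C_n$ and $^2A_{2n}$, no $\lambda_i'$ equals $c$, by parity, so equality does not occur. In type $^2D_{n+1}$, equality forces $\beta=\epsilon_i$, and $v_i>0$. In the other types, it forces $\beta=\epsilon_i+\epsilon_j$ with $\lambda'_i=\lambda'_j=c$. Then $v_i\ne v_j$, so $\beta(v)>0$.

\emph{Exceptional types.} The following table lists all cases with $s_0=0$. It gives a coweight with average $v$, in terms of fundamental coweights in Bourbaki's numbering.
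\[
\begin{array}{c|c|l||c|c|l}
&m&&&m&\\\hline
G_2&2&\omega_2&E_8&2&\omega_1+\omega_4+\omega_6+\omega_8\\
F_4&2&\omega_2+\omega_4&E_8&3&\omega_4+\omega_7\\
F_4&3&\omega_2&E_8&4&\omega_5\\
E_6&3&\omega_4&E_8&5&\omega_5\\
E_7&2&\omega_1+\omega_4+\omega_6&E_8&8&\omega_2\\
{}^3D_4&3&\omega_1&{}^2E_6&2&\omega_1+\omega_2+\omega_3\\
&&&{}^2E_6&4&\omega_3
\end{array}
\]
For $E_8$ with $m=4$ we take $N'$ subregular, so that $\rho'=\check\rho-\omega_4$. The fixed algebra of $\rho'(\zeta)$ has dimension $60$, which singles out the stable class among the elements of order $4$.

Condition \eqref{cert} is checked by running through the positive roots, or the positive short roots of $\fg^\sigma$ in the outer cases. In the inner cases it says that $|\alpha(\rho')|<m$ if $\alpha(v)=0$, and that $m(k-1)<\alpha(\rho')\le m(k+1)$ if $\alpha(v)=k>0$. For example, for $E_8$ with $m=4$, the values of $\alpha(\rho')$ for $k=0,\dots,5$ lie in
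\[[-3,3],\quad[1,8],\quad[5,12],\quad[10,16],\quad[15,19],\quad[20,23].\qedhere\]
\end{proof}

\section{Main results}\label{s:main}
In all four statements, $\theta$ is an arbitrary automorphism of finite order.

\begin{theorem}\label{A}
Every $G_0$-orbit in $\fg_1$ contains a vector $X$ with
\[H^1(\bP^1,j_{!*}\bar\nabla^{X,\mathrm{Ad}})=0.\]
\end{theorem}

\begin{theorem}\label{B}
If $s_0>0$, then $h^1(X)=0$ for all $X\in\fg_1$, and $\nabla^X$ is cohomologically rigid if and only if $X$ is stable.
\end{theorem}

\begin{theorem}\label{Cst}
For stable $X$, the connection $\nabla^X$ is cohomologically rigid if and only if $(\ad X_1)^{2m/e}\fg_{[1]}=0$. Every stable orbit contains such a vector.
\end{theorem}

``Very general'' means outside a countable union of proper closed subsets.

\begin{theorem}\label{D}
Let $S\in\fg_1$ be semisimple, and let $X\in G_0S$ be very general. Then $h^1(X)=0$ if and only if a Borel subgroup of $L_0=(G_0^S)^\circ$ has an open orbit on $G_0/P$. In that case $\nabla^X$ is cohomologically rigid if and only if the general stabilizer of $L_0$ on $G_0\lambda$ is finite. If $S$ is stable, then $h^1(X)=2\dim G_0/P$, which is positive when $s_0=0$.
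\end{theorem}

\section{Proofs}\label{s:proofs}

\subsection{Choice of a vector}\label{choice}
Fix an orbit in $\fg_1$. We choose $X=S+N$ in it, with $S$ normal, as follows.

Conjugating by $L_0$ and then by $K_0$, we may assume that $L_0$ has a maximal torus $A\subset T_0$ and that $N$ has only positive weights for some cocharacter $\xi$ of $A$. Put $\fa=\mathrm{Lie}\,A$. After perturbing $\xi$, we may assume that $\fm:=\fg^\xi$ equals $\fg^A$. After conjugating by $N_{K_0}(T_0)$, we may also assume that $\xi$ has non-negative weights on $\fn$. A superscript $+$ will denote the sum of the positive $\xi$-weight spaces. Thus $\fn=\fn_\fm\oplus\fn^+$, where $\fn_\fm=\fn\cap\fm[t]$.

The centralizer of $S$ in $\fm_0$ is $\fa$, which is central in $\fm$. So the projection of $S$ to $[\fm,\fm]$ is stable, and $\fm^S$ is a Cartan subalgebra. Let $M_0=Z_{G_0}(A)$. By \S\ref{levi} and Proposition \ref{exist}, some $M_0$-conjugate of $S$ has residue small in $\fm$. Since $M_0=(P\cap M_0)(K_0\cap M_0)$, we can achieve this by an element of $K_0\cap M_0$, which preserves all the previous conditions. By Lemma \ref{par}(b), both $S_1$ and $X_1$ are then small in $\fg$.

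From now on $\nabla=\nabla^S$, and $\fz$ is the algebra attached to $S$. It is reductive by Lemma \ref{inf}. Let $Z\subset G^\sigma$ be the corresponding connected group. It commutes with $\nabla$.

\begin{lemma}\label{base}
\begin{enumerate}
\item $\fz^\xi=\fa$. Hence $A\exp(\fz^+)$ is a Borel subgroup of $Z$.
\item The kernel of $\nabla$ on $\Omega_\infty$ is $\fz$, and $\Omega_\infty=\fz\oplus\nabla\Omega_\infty$.
\item $\fn_\fm=[p(S),\fm^{\sigma,S_1}(-1)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Cartan subalgebra $\fm^S$ contains no nonzero nilpotent elements. So $\fz(n)\cap\fm=0$ for $n\ne0$, and $\fz(0)\cap\fm=\fa$.

(2) Since $\lambda$ commutes with $A$, we have $\lambda_\fl\in\fa$. Let $b\in\fl_0^{\lambda_\fl}$ be a $\xi$-weight vector. Then $\langle\delta b,b\rangle=0$, and $b$ lies in $\fp$, $\fp^*$ or $\fa$, according to its weight. So $\delta b=0$ and $b\in\fz(0)$. By Lemma \ref{inf}, the kernel is $\fz$.

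The kernel and cokernel of a formal meromorphic connection have the same dimension \cite{M}. The pairing used in Lemma \ref{crit} is non-degenerate on $\fz$, and $\fz$ is orthogonal to $\nabla\Omega_\infty$. This gives the direct sum.

(3) Proposition \ref{cent} and \eqref{dim} give
\[\dim\fm^{\sigma,S_1}\ge\dim\fm_0=\dim\fm^\sigma(0)+2\dim\fn_\fm.\]
Compare with Lemma \ref{zero} for $\fm$, using (1).
\end{proof}

\subsection{Extensions with small residue}
Let $\mathcal G=G(\bC[t])^\sigma$ be the group of polynomial gauge transformations.

\begin{prop}\label{finite}
The connections $\nabla+\omega$, with $\omega\in\Omega^+$ and $S_1+\omega(0)$ small, lie in finitely many $\mathcal G$-orbits.
\end{prop}
\begin{proof}
\emph{Step 1: normal form.} Since $S_1$ is nilpotent, $\nabla$ is bijective on $\cL/\Omega$. So $\Omega/\nabla\Omega\cong\cL/\nabla\cL$, which is finite-dimensional. Choose a $Z$-stable complement $E$ of $\nabla\Omega$ in $\Omega$. By induction on the $\xi$-weight, gauge transformations in $\exp\Omega^+$ move any $\omega\in\Omega^+$ into $E^+$. They conjugate the residue. So it suffices to show that the closed set
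\[C=\{\omega\in E^+: S_1+\omega(0)\text{ is small}\}\]
meets finitely many $Z$-orbits. It is stable under the Borel subgroup $B_Z=A\exp(\fz^+)$.

\emph{Step 2: the formal monodromy at $\infty$.} We use Kuranishi's recursion. Let $\omega\in E$. By Lemma \ref{base}(2), there are unique series $f=\sum_{k\ge1}\epsilon^kf_k$ and $\sum_{k\ge1}\epsilon^k\mu_k$, with $f_k\in\nabla\Omega_\infty$ and $\mu_k\in\fz$, such that
\[e^{\ad f}(\nabla+\epsilon\omega)e^{-\ad f}=\nabla+\sum_k\epsilon^k\mu_k.\]
The maps $f_k$ and $\mu_k$ are $Z$-equivariant and polynomial of degree $k$ in $\omega$.

Let $k_0$ be the largest $\xi$-weight of $\fg$. On $E^+$, the maps $f_k$ and $\mu_k$ vanish for $k>k_0$. Thus $\mu=\sum_{k\le k_0}\mu_k:E\to\fz$ is a $Z$-equivariant polynomial map with $\mu(E^+)\subset\fz^+$. For $\omega\in E^+$, the connection $\nabla+\omega$ is formally isomorphic to $\nabla+\mu(\omega)$ at $\infty$.

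\emph{Step 3: $C\cap\mu^{-1}(0)=\{0\}$.} Suppose not. The nonzero points of this closed set, modulo $\xi(\mathbb G_m)$, form a non-empty projective variety, on which $A$ has a fixed point. So some $\omega\ne0$ in $C\cap\mu^{-1}(0)$ is fixed by a subtorus $A'\subset A$ of codimension one.

Put $\fg'=\fg^{A'}$ and $\fz'=\fz\cap\fg'$, and consider $\nabla+\omega$ on $\fg'$. The $f_k$ are $A'$-invariant, so this connection is formally isomorphic at $\infty$ to $\nabla$ on $\fg'$. Therefore
\[\Irr\le\#R'/m,\qquad i_\infty=\dim\fz'.\]
Proposition \ref{cent} gives $i_0\ge\#R'/m+\dim A'$. Since $h^1\ge0$, formula \eqref{euler} yields
\[2h^0\ge\dim A'+\dim\fz'.\]
By Lemma \ref{base}(1), either $\fz'=\fa$ or $\fz'/\mathrm{Lie}\,A'\cong\mathfrak{sl}_2$. So $h^0-\dim A'$ is at least $1$ in the first case and at least $2$ in the second.

The lowest $\xi$-components of the global solutions form a graded subalgebra of $\fz'$. It has dimension $h^0$ and contains $\mathrm{Lie}\,A'$. A graded subalgebra of $\mathfrak{sl}_2$ of dimension at least $2$ contains the Cartan subalgebra. So in both cases our subalgebra contains $\fa$. In particular, there is a solution $s=\xi+\sum_{j>0}s_j\in\Omega$, where $s_j$ has $\xi$-weight $j$.

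Let $\omega_j$ be the lowest nonzero component of $\omega$. In weight $j$, the equation $(\nabla+\omega)s=0$ reads $\nabla s_j=j\omega_j$. So $\omega_j\in E\cap\nabla\Omega=0$, a contradiction.

\emph{Step 4.} The group $\xi(\mathbb G_m)$ has positive weights on $E^+$ and $\fz^+$. By Step 3 and the graded Nakayama lemma, $\mu:C\to\fz^+$ is finite. Hence the composite
\[Z\times^{B_Z}C\to Z\times^{B_Z}\fz^+\to\fz\]
is proper. The set $ZC$ is closed in $E$, so $\mu:ZC\to\fz$ is a proper map of affine varieties. It is therefore finite. Its image lies in the nilpotent cone of $\fz$, which has finitely many $Z$-orbits. Hence so does $ZC$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
With $X$ as in \S\ref{choice}, consider the family
\[\nabla_a=t\partial_t+p(X)+a,\qquad a\in\fn.\]
The operator $t\partial_t$ has positive eigenvalues on $\fn$, so $\exp\fn$ acts transitively on $t\partial_t+\fn$. Thus each $\nabla_a$ is gauge equivalent to $\nabla^{X'}$ for some $X'\in\exp(\fn)X$. It suffices to find $a$ with $h^1(\nabla_a)=0$.

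Write $a=a_\fm+a^+$. By Lemma \ref{base}(3), $a_\fm=[p(S),b]$ for some $b\in\fm^{\sigma,S_1}(-1)$. By \eqref{sign}, $[b,\fn]=0$. So the constant gauge transformation $\exp b$ carries $\nabla_a$ to
\[\nabla+e^{\ad b}(p(N)+a^+)\in\nabla+\Omega^+.\]
The residue is conjugate to $X_1$, hence small. By Proposition \ref{finite}, the $\nabla_a$ lie in finitely many $\mathcal G$-orbits.

The group $\mathcal G$ is a countable union of varieties, and $\bC$ is uncountable. So there are $a_0\in\fn$ and an irreducible variety $\Gamma\subset\mathcal G$ such that $g\nabla_{a_0}g^{-1}=\nabla_{a(g)}$ for $g\in\Gamma$, with $a:\Gamma\to\fn$ dominant. At a general $g$, the map $a$ is a submersion. Differentiating there gives $\fn\subset\nabla_{a(g)}\Omega$. By Lemma \ref{crit}, $h^1(\nabla_{a(g)})=0$. \qed

\subsection{Proof of Theorem \ref{B}}
Since $\fn=0$, Lemma \ref{crit} gives $h^1(X)=0$ for all $X$. If $X$ is stable, then $h^0(X)=0$ by \eqref{stable}.

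Let $X=S+N$ be non-stable, so that $\fl_0\neq0$. Choose a cocharacter of $L_0$ for which $N$ has positive weight. Since $G_0\subset G^\sigma$ commutes with $\lambda$, this cocharacter defines a filtration of $\nabla^X$ with associated graded $\nabla^S$. Hence $\Irr=\dim\fg_0-\dim\fl_0$. Lemma \ref{zero} gives $i_0\ge\dim\fg_0$. By \eqref{euler}, $2h^0(X)\ge\dim\fl_0>0$. \qed

\subsection{Proof of Theorem \ref{Cst}}
If $(\ad X_1)^{2d}\fg_{[1]}=0$, then $h^1(X)=0$ by \eqref{stable} and Proposition \ref{cent}.

Conversely, if $h^1(X)=0$, then $\fn=I(X)$ by \eqref{stable}. Taking coefficients of $t$ gives
\[\fg_{[1]}(-d)=[X_{1-d},\fg^{\sigma,X_1}(-1)].\]
Now $(\ad X_1)^{2d}X_{1-d}\in\fg_{[1]}(d+1)=0$. So $(\ad X_1)^{2d}$ kills $\fg_{[1]}(-d)$, and hence all of $\fg_{[1]}$ by \eqref{alc}. The last assertion follows from Proposition \ref{exist}. \qed

\subsection{Proof of Theorem \ref{D}}
Take $S$ normal. The orbit and the family of connections are defined over a countable field, and the $h^i$ are invariant under automorphisms of $\bC$. So the $h^i$ are constant on very general points of $G_0S$. Since $K_0$ is Zariski dense in $G_0$, almost every point of $K_0S$ is very general. We may therefore take $X=kS$ with $k\in K_0$ general. This vector is normal.

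The set $\fg^\sigma(1)$ has finitely many orbits under the centralizer of $\lambda$ in $G^\sigma$ \cite{V}. So the orbit of the residue is constant near $X$ in $G_0S$. Thus the residues of the elements of $[\fg_0,X]$ lie in $[\fg^\sigma(0),X_1]$. Consequently every $b\in\fg^{\sigma,X_1}(-1)$ is orthogonal to $[\fg_0,X]$ for the Killing form, which gives $[X,b]=0$. Hence $I(X)=0$.

Let $K_L=K_0\cap L_0$ act on the K\"ahler manifold $Y=K_0\lambda\cong G_0/P$. The moment map is the orthogonal projection to $\fl_0$. Let $O$ be the orbit of $k^{-1}\lambda$. With $\fz$ and $\lambda_\fl$ taken for $X$, the orbit $O$ has real dimension $\dim\fl_0-\dim\fz(0)$, and the symplectic form has rank $\dim\fl_0-\dim\fl_0^{\lambda_\fl}$ on it. So \eqref{formula} becomes
\[h^1(X)=\dim_{\mathbb R}Y-2\dim_{\mathbb R}O+\operatorname{rank}(\text{symplectic form on }O).\]
This vanishes exactly when $O$ is coisotropic. By \cite{HW}, the general $K_L$-orbit is coisotropic if and only if $Y$ is spherical under $L_0$. If $S$ is stable, then $O$ is a point and $h^1(X)=2\dim G_0/P$.

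Finally, $H^0=\fz$ by Lemma \ref{inf}. If $0\neq b\in\fz(n)$ with $n\ne0$, then $0\ne[b,b^*]\in\fz(0)$. So $\fz=0$ if and only if $\fz(0)=0$, that is, if and only if $k^{-1}\lambda$ has finite stabilizer in $L_0$. \qed

\section{Examples}\label{s:ex}

\subsection{Type $G_2$, $m=2$}
Here $s_0=0$ and $G_0/P=\bP^1$. A vector $X=(X_1,X_{-1})$ is a pair of binary cubics, and
\[\nabla^X=\mathrm d+X_1\frac{\mathrm dt}t+X_{-1}\,\mathrm dt.\]
Moving $X$ in its orbit moves $X_1$ in the pencil spanned by the two cubics. The residue is small if and only if it has a multiple root. So for stable $X$, we have $h^1(X)=0$ if $X_1$ has a multiple root, and $h^1(X)=2$ otherwise.

Let $S=(x^2y,xy^2)$, the sum of two opposite short root vectors. It is semisimple but not regular, with $L_0\cong\mathbb G_m$ and $\fz\cong\mathfrak{sl}_2$. Its residue is small, yet \eqref{formula} gives $h^1(S)=2$. Thus a small residue alone does not imply rigidity, and the deformation along $\fn$ is needed. The proof of Theorem \ref{A} shows that $h^1$ vanishes at $(x^2y,\,xy^2+cx^2y)$ for $c\ne0$. By Theorem \ref{D}, a very general vector of this orbit is cohomologically rigid.

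\subsection{A non-stable grading in type $A$}
Let $\fg=\mathfrak{sl}_{m+1}$ with $m\ge2$, and let $\lambda=\check\rho$. Then $s_0=0$, $G_0/P=\bP^1$, and $\theta$ is regular but not stable. For general $S\in\fg_1$, the group $L_0\cong\mathbb G_m$ acts on $\bP^1$ with an open orbit. By Theorem \ref{D}, a very general $\nabla^X$ is cohomologically rigid. This recovers the rigidity of a hypergeometric connection of rank $m+1$ whose slopes at $\infty$ are $1/m$ and $0$.

\begin{thebibliography}{RLYG}
\bibitem[A]{A} T. Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, IMRN (2015).
\bibitem[B]{B} R. Bezrukavnikov, \emph{The dimension of the fixed point set on affine flag manifolds}, Math. Res. Lett. 3 (1996).
\bibitem[C]{C} T.-H. Chen, \emph{Vinberg's $\theta$-groups and rigid connections}, arXiv:1409.3517.
\bibitem[CY]{CY} T.-H. Chen, L. Yi, \emph{Geometric Langlands for irregular theta connections and epipelagic representations}, arXiv:2407.20593.
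\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem[FG]{FG} E. Frenkel, B. Gross, \emph{A rigid irregular connection on the projective line}, Ann. of Math. 170 (2009).
\bibitem[HJ]{HJ} A. Hohl, K. Jakob, \emph{Stokes phenomenon of Kloosterman and Airy connections}, arXiv:2404.09582.
\bibitem[HW]{HW} A. Huckleberry, T. Wurzbacher, \emph{Multiplicity-free complex manifolds}, Math. Ann. 286 (1990).
\bibitem[JY1]{JY} K. Jakob, Z. Yun, \emph{A Deligne--Simpson problem for irregular $G$-connections over $\bP^1$}, arXiv:2301.10967.
\bibitem[JY2]{JY2} K. Jakob, Z. Yun, \emph{Euphotic representations and rigid automorphic data}, arXiv:2008.04029.
\bibitem[K]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge, 1990.
\bibitem[KW]{KW} M. Kamgarpour, B. Whitbread, \emph{Counting points on braid varieties and the Deligne--Simpson problem}, arXiv:2603.20499.
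\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988).
\bibitem[KN]{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732 (1979).
\bibitem[M]{M} B. Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles}, Enseign. Math. 20 (1974).
\bibitem[RLYG]{RLYG} M. Reeder, P. Levy, J.-K. Yu, B. Gross, \emph{Gradings of positive rank on simple Lie algebras}, Transform. Groups 17 (2012).
\bibitem[R]{Ri} R. Richardson, \emph{Derivatives of invariant polynomials on a semisimple Lie algebra}, Proc. Centre Math. Anal. Austral. Nat. Univ. 15 (1987).
\bibitem[SYZ]{SYZ} P. Shan, W. Yan, Q. Zhao, \emph{Cyclotomic level maps and associated varieties of simple affine vertex algebras}, arXiv:2507.09254.
\bibitem[V]{V} E. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR Izv. 10 (1976).
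\end{thebibliography}
\end{document}
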